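\documentclass[a4paper, 11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\red}{\mathsf{red}}

\title{Lettericity of graphs: \\ a short proof of the bound on the size of obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lettericity measures how large an alphabet is needed to encode a graph by a word.
Alecu, Kant\'e, Lozin and Zamaraev proved that the minimal forbidden induced subgraphs for
lettericity at most $k$ have $2^{O(k^2\log k)}$ vertices. We give a self-contained one-page
proof of their theorem, based on an explicit nondeterministic automaton. The same automaton
recognises $n$-vertex graphs of lettericity at most $k$ in time $2^{O(k^2\log k)}n^2$, and a
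variant of the argument lowers the bound on the size of obstructions to $2^{O(k\log k)}$.
\end{abstract}

\section{Introduction}

Lettericity was defined by Petkov\v sek \cite{Pet}, who showed that the graphs of lettericity
at most $k$ are well-quasi-ordered by induced subgraphs and have finitely many minimal forbidden
induced subgraphs, or obstructions. The parameter later turned out to be the graph counterpart
of geometric griddability of permutations \cite{AFKLVZ}. Computing it is NP-hard, as was
recently shown in \cite{FGMM} and, independently, in \cite{Vat}.

The first bounds on the size of obstructions are due to Alecu, Kant\'e, Lozin and Zamaraev
\cite{AKLZ}, who gave two arguments. One of them defines the obstructions in monadic
second-order logic, turns the formula into a word automaton, and applies the pumping lemma.
The resulting bound may be a tower of exponentials. (Braunfeld \cite{Bra} treats geometric grid
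classes in a similar way.) The other argument gives their main theorem, the bound
$2^{O(k^2\log k)}$. It is an induction on the number of distinct letters in a factor of a word,
and it rests on a lemma, proved through five intermediate claims, that rearranges a
representation of a subgraph until the deleted vertices can be put back. We know of no other
proof of this theorem. The same paper gives an algorithm recognising graphs of lettericity at
most $k$ in time $2^{O(k^2 2^{2k})}n^3$, which starts by computing a layout of small linear
rank-width.

In this paper we return to the idea of using an automaton, with two changes. First, our
automaton accepts the graphs \emph{in} the class rather than the obstructions, and it is
nondeterministic. Such an automaton can be written down directly: it guesses a representation
one vertex at a time, and remembers only the first and the last vertex of each type. Second, we
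never determinise or complement it. Instead, we splice the runs on two vertex-deleted subgraphs
of an obstruction. This proves the main theorem of \cite{AKLZ} without any structural analysis
of decoders or words, and it also leads to a faster algorithm and a better bound.

The general techniques that we use are known. Splicing runs is the fooling set method of Birget
\cite{Bir} and of Glaister and Shallit \cite{GS}. Bounding an obstruction by the number of
possible summaries of a cut is standard for width parameters, see e.g.\ \cite{Lag,GPRTW}, and
keeping only the extreme entries of a partial layout is in the spirit of the typical sequences
of \cite{BK}. The fact that adjacency in a letter graph can be read off from the first and last
occurrences of letters is also used in \cite[Section~2.4]{FGMM}. Our algorithm proceeds by
iterative compression \cite{RSV}.

Section~\ref{sec:pre} contains the definitions and one elementary lemma. In
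Section~\ref{sec:automaton}, we construct the automaton and deduce the bound $2^{O(k^2\log k)}$
(Theorem~\ref{th:main}), followed by the algorithm. A reader interested only in the theorem of
\cite{AKLZ} may stop after Theorem~\ref{th:main}. In Section~\ref{sec:sharper}, which is
independent of Section~\ref{sec:automaton}, we prove the bound $2^{O(k\log k)}$.
Section~\ref{sec:con} lists some open problems.

\section{Preliminaries}
\label{sec:pre}

\paragraph{Common notation.}
Throughout, $k$ is a positive integer and $[n]=\{1,\ldots,n\}$. Graphs are finite and simple.
For distinct vertices $u,v$ of a graph $G$, we put $e(u,v)=1$ if they are adjacent and
$e(u,v)=0$ otherwise. A \emph{subword} of a word is obtained by deleting some of its letters,
not necessarily consecutive ones. An \emph{automaton} is a nondeterministic finite automaton,
possibly with several initial states.

\paragraph{Letter graphs.}
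A \emph{decoder} is a pair $D=(\Sigma,A)$, where $\Sigma$ is a finite alphabet and
$A\subseteq\Sigma^2$. A \emph{realisation} of a graph $G$ over $D$ is a pair $(\ell,c)$, where
$\ell:V(G)\to\Sigma$ assigns letters and the injection $c:V(G)\to\mathbb{R}$ assigns positions,
such that
\[
  e(u,v)=1 \iff (\ell(u),\ell(v))\in A \qquad\text{whenever } c(u)<c(v).
\]
Only the linear order induced by $c$ matters. We call $G$ a \emph{$k$-letter graph} if it has a
realisation over a decoder with $k$ letters, not all of which need be used. The least such $k$
is the \emph{lettericity} of $G$. Realisations restrict to induced subgraphs, so every induced
subgraph of a $k$-letter graph is a $k$-letter graph. An \emph{obstruction for $k$-lettericity}
is a graph $G$ that is not a $k$-letter graph, although $G\setminus\{x\}$ is one for every
vertex $x$.

For a word $w=w_1\cdots w_n$ over $\Sigma$, let $G_D(w)$ be the graph on $[n]$ in which $u<v$
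are adjacent if and only if $(w_u,w_v)\in A$. Up to isomorphism, these are exactly the graphs
with a realisation over $D$. Subwords of $w$ correspond to induced subgraphs of $G_D(w)$.

The following lemma is known; we include its proof for completeness.

\begin{lemma}[\cite{Pet}]\label{lem:add}
If $G\setminus\{x\}$ is a $k$-letter graph, then $G$ is a $(2k+1)$-letter graph.
\end{lemma}

\begin{proof}
Take a realisation $(\ell,c)$ of $G\setminus\{x\}$ over $([k],B)$. Give each $v\neq x$ the
letter $(\ell(v),e(v,x))$, give $x$ a new letter $*$, and place $x$ last. The new decoder
consists of the pairs $((b,\varepsilon),(b',\varepsilon'))$ with $(b,b')\in B$ and
$\varepsilon,\varepsilon'\in\{0,1\}$, and the pairs $((b,1),*)$ with $b\in[k]$.
\end{proof}

\section{An automaton for $k$-lettericity}
\label{sec:automaton}

In this section, we build an automaton that reads a graph written with $s$ letters and decides
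whether it can be rewritten with $k$ letters. The bound on obstructions and the algorithm both
follow by taking $s=2k+1$.

\begin{lemma}\label{lem:automaton}
Let $D=(\Sigma,A)$ be a decoder with $|\Sigma|=s$. There is an automaton with at most
$2^{k^2}(sk+1)^{2sk}$ states that accepts a word $w$ over $\Sigma$ if and only if $G_D(w)$ is a
$k$-letter graph.
\end{lemma}

\begin{proof}
There are $2^{k^2}$ decoders $D'=([k],B)$. For each of them we construct an automaton with at
most $(sk+1)^{2sk}$ states that accepts $w$ if and only if $G_D(w)$ has a realisation over
$D'$. The disjoint union of these automata is as required.

Call the elements of $\Sigma\times[k]$ \emph{types}. Given a realisation $(\ell,c)$ of $G_D(w)$
over $D'$, write down the types $(w_v,\ell(v))$ of the vertices $v$ in the order given by $c$.
We call any word obtained in this way a \emph{list for $w$}.

Appending a letter $a$ to $w$ adds one vertex to $G_D(w)$, and this vertex is adjacent to an old
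vertex of type $(a',b')$ if and only if $(a',a)\in A$. Hence the lists for $wa$ are exactly the
words obtained from lists for $w$ by a legal insertion of a type $(a,b)$ with $b\in[k]$, where
the insertion is \emph{legal} if
\begin{align*}
  (a',a)\in A &\iff (b',b)\in B &&\text{for every type $(a',b')$ occurring to the left of the insertion point,}\\
  (a',a)\in A &\iff (b,b')\in B &&\text{for every type $(a',b')$ occurring to the right of the insertion point.}
\end{align*}

For a word $z$ of types, let its \emph{reduction} $\red(z)$ be the subword formed by the first
and the last occurrence of each type. Every insertion point of $z$ determines an insertion point
of $\red(z)$, and every insertion point of $\red(z)$ arises in this way. Consider inserting the
same type at corresponding points of $z$ and $\red(z)$.
\begin{itemize}
  \item One insertion is legal if and only if the other is. Indeed, a type occurs to the left
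  of a point if and only if its first occurrence does, and to the right if and only if its last
  occurrence does.
  \item The two resulting words have the same reduction. Indeed, an occurrence that is neither
  first nor last of its type remains so after an insertion.
\end{itemize}

The states of the automaton are the words of at most $2sk$ types; there are at most
$(sk+1)^{2sk}$ of them. The empty word is initial, and all states are accepting. On reading $a$,
the automaton makes any legal insertion of a type $(a,b)$ into its current state and reduces the
result. By the two observations and induction on the length of $w$, the states reachable by
reading $w$ are exactly the reductions of the lists for $w$. Thus $w$ is accepted if and only if
it has a list, that is, if and only if $G_D(w)$ has a realisation over $D'$.
\end{proof}

We can now prove the main theorem of \cite{AKLZ}.

\begin{theorem}\label{th:main}
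Every obstruction for $k$-lettericity has at most
$2^{k^2}(2k^2+k+1)^{4k^2+2k}=2^{O(k^2\log k)}$ vertices.
\end{theorem}

\begin{proof}
Let $G$ be an obstruction with $n$ vertices. By Lemma~\ref{lem:add}, we may assume that
$G=G_D(w)$, where $w=w_1\cdots w_n$ and $D$ has $s=2k+1$ letters. For every $i\in[n]$, the
automaton of Lemma~\ref{lem:automaton} accepts the word $w_1\cdots w_{i-1}w_{i+1}\cdots w_n$,
since this word represents $G\setminus\{i\}$. Fix an accepting run on it, and let $q_i$ be the
state of this run after $w_1\cdots w_{i-1}$ has been read.

Suppose that $q_i=q_j$ for some $i<j$. Following the $j$-th run up to this state, and the $i$-th
run from there on, we obtain an accepting run on
\[
  w'=w_1\cdots w_{j-1}\,w_{i+1}\cdots w_n .
\]
Since $j-1\geq i$, the word $w$ is a subword of $w'$. So $G$ is isomorphic to an induced subgraph
of the $k$-letter graph $G_D(w')$, a contradiction. Therefore $q_1,\ldots,q_n$ are distinct, and
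$n$ is at most the number of states.
\end{proof}

Running the automaton gives a recognition algorithm that needs neither linear rank-width nor
Courcelle's theorem.

\begin{theorem}\label{th:algorithm}
Given $k$ and an $n$-vertex graph $G$, one can decide in time $2^{O(k^2\log k)}n^2$ whether $G$
is a $k$-letter graph, and find a realisation with $k$ letters if it is.
\end{theorem}

\begin{proof}
Build the adjacency matrix of $G$, and let $G_h$ be the subgraph induced by the first $h$
vertices. For $h=1,\ldots,n$, we either turn a $k$-letter realisation of $G_{h-1}$ into one of
$G_h$, or find that $G_h$, and hence $G$, is not a $k$-letter graph.

The proof of Lemma~\ref{lem:add} gives a decoder $D$ with $s=2k+1$ letters, a word $w$ of length
$h$, and an isomorphism between $G_h$ and $G_D(w)$. Construct the automaton of
Lemma~\ref{lem:automaton}, and compute the set of states reachable after each prefix of $w$,
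storing for each such state one transition by which it is reached. If $w$ is rejected, stop.
Otherwise, trace back an accepting run and replay its insertions without reducing. To do so, keep
the vertices in a linked list, with pointers to the at most $2sk$ entries that form the current
state. Insert each new vertex directly after the entry that precedes the insertion point in the
state, or at the front if there is none. By the two observations in the proof of
Lemma~\ref{lem:automaton}, all these insertions are legal, so the result is a $k$-letter
realisation of $G_h$. Each of the $n$ rounds takes time $2^{O(k^2\log k)}n$.
\end{proof}

\section{A sharper upper bound on the size of obstructions}
\label{sec:sharper}

The state $q_i$ in the proof of Theorem~\ref{th:main} records a decoder and $O(k^2)$ vertices,
all smaller than $i$. In this section, we show that $O(k)$ vertices suffice if they are chosen on
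both sides of $i$, and that the decoder need not be recorded.

Let $G$ be an obstruction for $k$-lettericity with $n$ vertices. By Lemma~\ref{lem:add}, we may
assume that $G=G_D(w)$, where $D=(\Sigma,A)$, $|\Sigma|=2k+1$ and $\Sigma\cap[k]=\emptyset$. For
each $i\in[n]$, fix a realisation $(\ell_i,c_i)$ of $G\setminus\{i\}$ over a decoder $([k],B_i)$.
In this realisation, the \emph{class} of a vertex $v$ is
\[
  w_v\in\Sigma \quad\text{if } v<i, \qquad\qquad \ell_i(v)\in[k] \quad\text{if } v>i .
\]
A \emph{marker of $i$} is a vertex that is first or last in its class with respect to $c_i$.
There are at most $3k+1$ classes, and so at most $6k+2$ markers. Let $x_1,\ldots,x_m$ be the
markers of $i$ in the order given by $c_i$. The \emph{sketch of $i$} consists of the sequence of
their classes and the values $e(x_r,x_t)$ for $1\leq r<t\leq m$.

\begin{lemma}\label{lem:sketch}
Distinct vertices of $G$ have distinct sketches.
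\end{lemma}

\begin{proof}
Suppose that $i<j$ have the same sketch, and let $x_1,\ldots,x_m$ and $y_1,\ldots,y_m$ be their
respective markers. Without changing the orders induced by $c_i$ and $c_j$, we may assume that
$c_i(x_r)=c_j(y_r)=r$ for all $r\in[m]$, and that $c_i$ and $c_j$ have no other value in common.
Splice the two realisations by putting
\[
  (\ell(v),c(v))=
  \begin{cases}
    (\ell_j(v),c_j(v)) & \text{if } v\leq i,\\
    (\ell_i(v),c_i(v)) & \text{if } v>i.
  \end{cases}
\]
Each vertex $v$ keeps its class from the realisation that it is taken from; this is $w_v$ if
$v\leq i$, and $\ell(v)$ if $v>i$. The map $c$ is injective, since a collision would require
$y_r\leq i<x_r$ for some $r$, and then $y_r$ and $x_r$ would have different classes.

We obtain a contradiction by showing that $(\ell,c)$ is a realisation of $G$ over $([k],B_j)$.
Let $c(u)<c(v)$. We must prove that
\begin{equation}\label{eq:goal}
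  e(u,v)=1 \iff (\ell(u),\ell(v))\in B_j .
\end{equation}
This is clear if $u,v\leq i$. Otherwise, let $r$ be the position of the first marker in the class
of $u$, and $t$ the position of the last marker in the class of $v$. These positions are the same
for $i$ and for $j$, and
\[
  r\leq c(u)<c(v)\leq t .
\]
\begin{itemize}
  \item Let $u,v>i$. Under $\ell_i$, the vertices $x_r,x_t$ have letters $\ell(u),\ell(v)$, so
  $e(u,v)=e(x_r,x_t)=e(y_r,y_t)$.

  \item Let $u\leq i<v$. Then
  \[
    e(u,v)=e(x_r,v)=e(x_r,x_t)=e(y_r,y_t)=e(u,y_t).
  \]
  The first equality holds because $w_u=w_{x_r}$ and $u,x_r\leq i<v$. The second holds because
  $\ell_i(v)=\ell_i(x_t)$ and both $v$ and $x_t$ follow $x_r$ under $c_i$. The third holds
  because the sketches agree, and the fourth because $w_{y_r}=w_u$ and $y_r,u<j<y_t$.

  \item Let $v\leq i<u$. Symmetrically, $e(u,v)=e(u,x_t)=e(x_r,x_t)=e(y_r,y_t)=e(y_r,v)$.
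\end{itemize}
In each case, the last pair in the chain consists of two vertices of $G\setminus\{j\}$ that are
in increasing order under $c_j$ and have letters $\ell(u)$ and $\ell(v)$, respectively, under
$\ell_j$. This proves \eqref{eq:goal}.
\end{proof}

It remains to count the sketches.

\begin{theorem}\label{th:sharper}
Every obstruction for $k$-lettericity has at most $(6k+2)^{18k+6}=2^{O(k\log k)}$ vertices.
\end{theorem}

\begin{proof}
In $G=G_D(w)$, the adjacency of two vertices is determined by their letters in $w$ and by which
of them is the smaller integer. Hence a sketch is determined by a sequence of at most $6k+2$
triples, where the $r$-th triple gives the class of $x_r$, the letter $w_{x_r}$, and the rank of
the integer $x_r$ among the markers. By Lemma~\ref{lem:sketch},
\[
  n\leq\bigl((3k+1)(2k+1)(6k+2)+1\bigr)^{6k+2}\leq(6k+2)^{18k+6}. \qedhere
\]
\end{proof}

\section{Conclusion}
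\label{sec:con}

Several questions remain open.

\medskip
\noindent
{\it Algorithmic problems}. Under the Exponential Time Hypothesis, $k$-letter graphs cannot be
recognised in time $2^{o(k)}n^{O(1)}$, as follows from \cite{FGMM}. This leaves a gap with
Theorem~\ref{th:algorithm}. Can the sketches of Section~\ref{sec:sharper} be used to reach time
$2^{O(k\log k)}n^{O(1)}$?

\medskip
\noindent
{\it Bounds on obstructions}. Alecu, Kant\'e, Lozin and Zamaraev \cite{AKLZ} conjecture that
obstructions have $O(k)$ vertices. Theorem~\ref{th:sharper} is still far from this, and we do not
know whether even $2^{O(k)}$ is an upper bound.

\medskip
\noindent
{\it Permutations}. Braunfeld \cite{Bra} bounds the length of the basis elements of a geometric
grid class by means of monadic second-order logic. It would be interesting to see what bound an
explicit nondeterministic automaton gives in that setting.

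\end{document}
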